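\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\overline{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\kSP}{\textsc{$k$-Set Packing}}
\newcommand{\MM}{\textsc{Max-Min $k$-Set Packing}}

\title{Max-min set packing at the Aharoni--Haxell bound\\ via local search with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MM{} each agent owns a family of sets of size at most $k$, and we have to choose pairwise disjoint sets so that every agent is served. This is the perfect matching problem in bipartite hypergraphs, which underlies the algorithms for restricted max-min allocation. The best known polynomial time algorithm, due to Annamalai, follows Haxell's alternating tree argument. It finds one set per agent provided that some packing has $2k$ sets per agent. The topological Hall theorem of Aharoni and Haxell needs only half of this slack, but its proof gives no efficient algorithm.

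We remove the factor of two. For every fixed $k$ we give a deterministic polynomial time algorithm that finds one set per agent whenever some packing has $k+1$ sets per agent. More generally, it gives each agent at least $\lfloor \OPT/(k+1)\rfloor$ sets, and it extends to independent transversals in $K_{1,k+1}$-free graphs. The algorithm builds no alternating tree. It is a local search with constant size swaps, whose potential estimates the cost of all future repairs and remembers which agents have moved recently.

We also prove that the task is NP-hard if only $\lfloor (k-1)/2\rfloor$ sets per agent are promised. Serving every agent is therefore strictly harder than maximizing the total number of sets, for which the optimal ratio is $(1/4+o(1))k$.
\end{abstract}

\section{Introduction}

The \kSP{} problem asks for as many pairwise disjoint sets as possible in a family of sets of size at most $k$. Local search gives the ratio $k/2+\epsilon$ with constant size swaps~\cite{hs}, and Cygan~\cite{cygan} reached $(k+1)/3+\epsilon$ with logarithmic size swaps of bounded pathwidth. The optimal ratio has recently been shown to be $(1/4+o(1))k$~\cite{hm,hu}.

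Cygan~\cite{cygan} proposed max-min allocation as a further target for local search with large swaps. There the sets belong to agents, and a solution that leaves out even one agent is worthless. We study the max-min form of set packing itself.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\MM\\
\textbf{Input:} Families $\cF_1,\ldots,\cF_n$ of nonempty sets of size at most $k$, one for each agent.\\
\textbf{Goal:} Choose sets from each family, all chosen sets being pairwise disjoint, so as to maximize the smallest number of sets chosen from one family.
\end{minipage}}
\medskip

Deciding whether $\OPT\ge 1$ is the perfect matching problem in bipartite hypergraphs, and for $k=2$ it already contains \textsc{$3$-Dimensional Matching}. A guarantee must therefore be rounded down. We call an algorithm a \emph{$\rho$-approximation} if it gives every agent at least $\lfloor\OPT/\rho\rfloor$ sets.

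Two generalizations of Hall's theorem guarantee one set per agent. For a nonempty $I\subseteq\{1,\ldots,n\}$ let $\cF_I=\bigcup_{i\in I}\cF_i$. Haxell~\cite{haxell} showed that it suffices if no $\cF_I$ can be hit by $(2k-1)(|I|-1)$ elements. Her proof is a local search on alternating trees. Annamalai~\cite{annamalai} made it run in polynomial time with $2k-1+\epsilon$ in place of $2k-1$, which yields a $2k$-approximation. To our knowledge this is the best ratio known.

Aharoni and Haxell~\cite{ah} showed that it also suffices if each $\cF_I$ contains more than $k(|I|-1)$ disjoint sets. Their proof uses Sperner's lemma and is not known to be efficient. The factor of two between the two theorems has a simple source. An alternating tree keeps both the sets it wants to insert and the sets it wants to remove out of reach of all later steps, and it pays for both.

\subsection{Our results and techniques}

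One could hope that the ratio $k/4$ carries over to the max-min objective. It does not.

\begin{theorem}\label{thm:hard}
For every $k\ge3$ it is NP-hard to distinguish instances of \MM{} with $\OPT\ge\lfloor(k-1)/2\rfloor$ from instances with $\OPT=0$.
\end{theorem}

Our main result halves the best known ratio and brings it down to the Aharoni--Haxell bound.

\begin{theorem}\label{thm:main}
For every fixed $k$ there is a deterministic polynomial time $(k+1)$-approximation algorithm for \MM.
\end{theorem}

We prove this in a more general setting. Let the vertices of a graph be partitioned into \emph{classes}. A \emph{$K$-fold transversal} is an independent set with exactly $K$ vertices in each class. For $K=1$ it is called an \emph{independent transversal}.

\begin{theorem}\label{thm:graph}
For every fixed $k\ge1$ there is a deterministic polynomial time algorithm that, given a graph with no induced $K_{1,k+1}$ and a partition of its vertices into classes, either finds an independent transversal or correctly reports that there is no $(k+1)$-fold transversal.
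\end{theorem}

To explain the approach, suppose that a $(k+1)$-fold transversal $O$ were known. An uncovered class could take a random one of its vertices in $O$ and evict the neighbors of that vertex, and the evicted classes could do the same. Any vertex has at most $k$ neighbors in $O$, and each is picked with probability at most $1/(k+1)$. So the probability that a given class is evicted in round $t$ decays exponentially with $t$, and the process ends. However, the resulting swap can have polynomial size, so we cannot search for it.

We carry out only a constant number of rounds at a time, and replace $O$ by the local distributions of a linear program. Progress is measured by the total weight of certain walks, which estimates the size of the remaining repair. The difficulty is that a newly inserted vertex may obstruct later repairs, and so may add as much to this estimate as it removes. We deal with this in three steps.
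\begin{itemize}
\item Classes that have been moved are \emph{marked}. The potential pays for a marked class once, and walks through its vertex are heavily discounted.
\item Walks may also pass through \emph{phantoms}, which are independent samples from the local distributions. A swap then looks like one more sample among many, so by symmetry it adds little weight.
\item When no swap helps, an interpolation inequality shows that even the undiscounted cost is small compared with what has been paid for the marked classes. We can then afford to erase all marks.
\end{itemize}
Nothing is ever protected from later steps, and this is how the factor of two disappears.

We fall short of a complete answer in several ways. The bounds of Theorems~\ref{thm:hard} and~\ref{thm:main} still differ by a factor of about two. We make the Aharoni--Haxell theorem algorithmic only when a single packing witnesses its condition for all $I$, with $(k+1)|I|$ sets. The degree of the polynomial grows very quickly with $k$. Finally, we do not improve the ratios for \textsc{$3$-Dimensional Matching} or for restricted max-min allocation.

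\subsection{Related work}

Aharoni, Berger and Meshulam~\cite{abm} extended the Aharoni--Haxell theorem to fractional packings by a homological argument. For set systems, the standard linear program therefore already distinguishes $\OPT\ge k+1$ from $\OPT=0$. What Theorem~\ref{thm:main} adds is an algorithm that finds the packing. Graf and Haxell~\cite{gh} extended Annamalai's algorithm to graphs without large induced stars. Their result implies Theorem~\ref{thm:graph} with a $(2k+1)$-fold transversal in place of a $(k+1)$-fold one.

Alternating trees were brought to restricted max-min allocation by Asadpour, Feige and Saberi~\cite{afs}, and they give a polynomial time $(4+\epsilon)$-approximation~\cite{cm,drz}. There too, topological arguments give better bounds than algorithms do. The configuration linear program is known to have integrality gap at most $3.4$~\cite{bh}.

Our linear program is in the style of Sherali and Adams~\cite{sa}. Local distributions are also the starting point of the recent algorithms for \kSP~\cite{hm,hu}, which round them in a different way. Guiding local search by an auxiliary potential is a standard idea~\cite{kmsv}, used for set packing by Berman~\cite{berman}. The proof of Theorem~\ref{thm:hard} enforces consistency by letting the rows of a grid cross its columns, in the spirit of the gadgets of Hazan, Safra and Schwartz~\cite{hss}.

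\subsection{Organisation}

Section~\ref{sec:prelim} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:graph} and sets up the linear program. Section~\ref{sec:main} proves Theorem~\ref{thm:graph}. The walks are studied in Section~\ref{ssec:walks}, the algorithm is stated in Section~\ref{ssec:alg}, and Section~\ref{ssec:analysis} shows that an improving move always exists. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $N[f]$ for the closed neighborhood of a vertex $f$. The indicator of a set or event $S$ is $\one_S$. Inequalities between vectors or matrices are entrywise.

Throughout, $G=(V,E)$ has no induced $K_{1,k+1}$, so an independent set has at most $k$ vertices in any $N[f]$. The classes are $V_1,\ldots,V_n$, and we identify a class with its index. We put
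\[
K=k+1,\qquad c=k/K .
\]

\paragraph{From packings to transversals}
Given an instance of \MM{} and an integer $q\ge 1$, create $q$ classes for each agent $i$, each with one vertex for every set of $\cF_i$. Join two vertices if their sets intersect. A set of size at most $k$ meets at most $k$ pairwise disjoint sets, so this graph has no induced $K_{1,k+1}$. If $\OPT\ge Kq$, the graph has a $K$-fold transversal. An independent transversal gives every agent $q$ sets. Running the algorithm of Theorem~\ref{thm:graph} for all $q\le|\cF_1|$ and keeping the best solution thus proves Theorem~\ref{thm:main}.

\paragraph{Local distributions}
Let $L$ be a constant. A \emph{local solution} on $I\subseteq[n]$ is an independent set with exactly $K$ vertices in each class of $I$ and no other vertices. Our linear program has a variable $\mu(J)\ge0$ for each local solution $J$ on at most $L$ classes. It requires $\mu(\emptyset)=1$. For each local solution $J$ on a set $I$ with $|I|<L$, and each $i\notin I$, it requires
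\begin{equation}\label{eq:consistent}
\mu(J)=\sum_{J'}\mu(J'),
\end{equation}
where $J'$ ranges over the local solutions on $I\cup\{i\}$ that contain $J$.

These constraints define consistent distributions on the local solutions on any $L$ or fewer classes. We write $O_i$ for the random $K$-subset of $V_i$. The expectation $\E$ is defined for functions of at most $L$ of the sets $O_i$, and by linearity for sums of such functions. For a set $U$ of at most $L$ vertices, ``$U\subseteq O$'' is the event that each vertex of $U$ lies in the set $O_i$ of its class.

The remaining constraints say that for every vertex $f$,
\begin{equation}\label{eq:degree}
\sum_{i\in[n]}\E\bigl[\,|O_i\cap N[f]|\cdot\varphi\,\bigr]\le k\,\E[\varphi]
\end{equation}
for every nonnegative function $\varphi$ of fewer than $L$ of the sets $O_i$. It is enough to impose~\eqref{eq:degree} when $\varphi$ is the indicator of one local solution, so the program has polynomial size. A $K$-fold transversal gives a feasible solution, in which each distribution is a point mass.

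A \emph{weighting} is a vector $y\in\mathbb{R}_{\ge0}^V$. We put $y(V_j)=\sum_{f\in V_j}y(f)$ and $\|y\|=\max_j y(V_j)$. Define the random $n\times n$ matrix $M(y)$ by
\[
M(y)_{ij}=\frac1K\sum_{f\in V_j}y(f)\,|O_i\cap N[f]| .
\]
Its row $i$ depends only on $O_i$. Suppose that $\|y\|\le1$ and that $\varphi\ge0$ depends on at most $L-t$ classes. Expand $M(y)^t$ as a sum over paths and apply~\eqref{eq:degree} $t$ times, each time to the first class of the path. This gives
\begin{equation}\label{eq:column}
\sum_{i\in[n]}\E\bigl[(M(y)^t)_{ij}\,\varphi\bigr]\le c^t\,\E[\varphi]\qquad\text{for every } j\in[n].
\end{equation}

\section{Local search algorithm}\label{sec:main}

In this section we prove Theorem~\ref{thm:graph}. We first fix the constants, all of which depend only on $k$. Let $\gamma=1/(3k)$, so that $c(1+3\gamma)=1$. For a positive integer $D$, which will be the depth of a swap, put
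\[
\ell=5KD^2,\qquad \eta=\frac{\gamma}{KD\ell},\qquad A=144D^3,\qquad B=Dk^D,\qquad L=B+D^2+D .
\]
Note that $\eta\le\gamma\le 1/3$ and $\eta\le 1/(60D^3)$. Define $\theta\in(0,1)$ by
\begin{equation}\label{eq:theta}
\eta^{\theta}(1+2\gamma)^{1-\theta}=1+\gamma .
\end{equation}
For fixed $k$ we have $1/\theta=O(\log D)$. We choose $D$ so large that
\begin{equation}\label{eq:D}
\bigl(9D\,(2+2A)^{1/\theta}\bigr)^{1/\theta}\le\frac{(1+\gamma)^D}{20D}.
\end{equation}
This is possible because the left-hand side is $\exp(O(\log^3D))$.

The algorithm first solves the linear program of Section~\ref{sec:prelim} with this $L$. If the program is infeasible, there is no $K$-fold transversal. From now on a feasible solution is fixed.

\subsection{Walks}\label{ssec:walks}

Call a weighting $y$ \emph{admissible} if $\|y\|\le1+2\gamma$.

\begin{definition}[\textbf{walk}]\label{def:walk}
A \emph{walk} from a class $i$ is a finite, possibly empty, sequence of \emph{segments}, each consisting of between $1$ and $D$ \emph{steps}. A step has a vertex and a type, and it \emph{enters} the class of its vertex. The first step of the walk \emph{leaves} $i$, and every other step leaves the class entered by the step before it. In the $s$-th segment, a type is either \emph{real} or one of the $D\ell$ \emph{phantoms} $(u,a)$ with $s\le u<s+D$ and $a\in[\ell]$.

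Given a weighting $y$, the \emph{weight} of a walk is the product of the following factors.
\begin{itemize}
\item[(W1)] For each segment, whose steps leave the classes $i_1,\ldots,i_t$ and have the vertices $f_1,\ldots,f_t$, the factor
\[
\frac1{2D}\,\E\Bigl[\,\prod_{p=1}^t\frac{|O_{i_p}\cap N[f_p]|}{K}\Bigr].
\]
\item[(W2)] For each real step with vertex $f$, the factor $y(f)$.
\item[(W3)] For each phantom that is the type of $m\ge1$ steps, whose vertices form the set $U$, the factor $\eta^m\Pr[U\subseteq O]$.
\end{itemize}
We write $h_i(y)$ for the total weight of all walks from $i$, $h(y)$ for the vector of these numbers, and $h_X(y)=\sum_{i\in X}h_i(y)$ for $X\subseteq[n]$.
\end{definition}

A phantom is available in at most $D$ consecutive segments, so $|U|\le D^2$ in (W3) and all factors are well defined. Each $h_i(y)$ is a power series in $y$ with nonnegative coefficients. In particular it is monotone in $y$.

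For weightings $y$ and $z$, we expand $h(y+z)$ by splitting each real step into a \emph{$y$-step} with factor $y(f)$ and a \emph{$z$-step} with factor $z(f)$. Then $h_i(y+z)-h_i(y)$ is the total weight of the walks from $i$ that contain a $z$-step.

\begin{lemma}\label{lem:walks}
Let $y$ and $z$ be weightings such that $y+z$ is admissible.
\begin{itemize}
\item[(a)] Each $h_i(y)$ is at least $1$. The walks with exactly $r$ segments, from all classes together, have total weight at most $2^{-r}n$. Hence $h_{[n]}(y)\le2n$.
\item[(b)] For $0\le t\le D$ we have $\E[M(y)^t]\,h(y)\le2D\,h(y)$.
\item[(c)] For $s\ge0$, the walks from all classes that have a $z$-step after their first $s$ segments have total weight at most $4D\,2^{-s}\sum_jz(V_j)h_j(y)$. In particular,
\[
h_{[n]}(y+z)-h_{[n]}(y)\le4D\sum_jz(V_j)\,h_j(y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We erase the steps of a walk from the front. The weight of what remains is given by (W1)--(W3) with the erased steps omitted. We keep the factor $1/(2D)$ of a segment until we remove the segment as a whole.

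Fix a remainder that starts at a class $j$, and sum over all ways of restoring the step that was erased last. This means choosing its vertex $f\in V_j$, its type, and the class it leaves. For a fixed vertex and type, summing over the class it leaves multiplies (W1) by at most $k/K=c$, by~\eqref{eq:degree}. Summing over $f\in V_j$ then gives $y(V_j)$ for a $y$-step and $z(V_j)$ for a $z$-step. For each of the $D\ell$ phantoms it gives $\eta K$, because
\[
\sum_{f\in V_j}\Pr[U\cup\{f\}\subseteq O]=K\Pr[U\subseteq O].
\]
As $D\ell\eta K=\gamma$, we obtain three rules.
\begin{itemize}
\item Restoring one step multiplies the weight by at most $c(1+2\gamma+\gamma)=1$.
\item Restoring one $z$-step that enters $j$ multiplies it by at most $z(V_j)$.
\item Restoring a whole segment, of any of the $D$ possible lengths, multiplies it by at most $D\cdot\frac1{2D}=\frac12$.
\end{itemize}
The third rule proves (a), since the empty walk has weight $1$.

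Part (b) is trivial for $t=0$. For $t\ge1$, put a segment of $t$ real steps in front of a walk, and increase the index $u$ of every phantom by one. This map is injective, and it multiplies the weight by the weight of the new segment. Summing over all such segments and walks gives $\frac1{2D}\E[M(y)^t]\,h(y)\le h(y)$.

For (c), classify the walks by their last $z$-step. Say that it is step $p$ of segment $s'>s$ and that it enters $j$. Erase this step and everything before it. After renumbering segments and phantoms, the remainder is a walk from $j$ without $z$-steps. It carries an additional factor $1/(2D)$ if step $p$ was the last one of its segment. So the possible remainders have total weight at most $(1+\frac1{2D})h_j(y)\le2h_j(y)$. Restoring the erased part multiplies this by at most $z(V_j)\,2^{-(s'-1)}$. Summing over $p\in[D]$, $s'>s$ and $j$ proves (c).
\end{proof}

The next lemma is the reason for having phantoms.

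\begin{lemma}\label{lem:phantom}
Let $y$ be admissible and $X\subseteq[n]$. Allow one more type $*$, available only in the first $D$ segments and weighted as in \emph{(W3)}. Then the walks from $X$ that use $*$ have total weight at most $h_X(y)/(4K)$.
\end{lemma}

\begin{proof}
The phantoms $(D,1),\ldots,(D,\ell)$ are also available exactly in the first $D$ segments. Together with $*$ they are $\ell+1$ interchangeable types, and a walk uses at most $D^2$ of them. Fix $r$, and consider the finitely many walks from $X$ with at most $r$ segments. By symmetry, those that use $*$ carry at most a $D^2/(\ell+1)$ fraction of the weight. The others have weight at most $h_X(y)$. Hence those that use $*$ have weight at most
\[
\frac{D^2}{\ell+1-D^2}\,h_X(y)\le\frac{h_X(y)}{4K}.
\]
Now let $r$ tend to infinity.
\end{proof}

\begin{lemma}\label{lem:compute}
For an admissible rational $y$, the vector $h(y)$ can be computed within any inverse polynomial additive error in polynomial time.
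\end{lemma}

\begin{proof}
By Lemma~\ref{lem:walks}(a) it suffices to consider walks with $O(\log |V|)$ segments. Factors (W1) and (W2) depend on one segment and the class at which it starts. The factor (W3) of a phantom $(u,a)$ depends only on the segments $u-D+1,\ldots,u$. So the weights can be summed by dynamic programming over the segments, remembering the last $D$ of them. The table has $|V|^{O(D^2)}$ entries for each number of segments.
\end{proof}

\subsection{Algorithm}\label{ssec:alg}

\begin{definition}[\textbf{state}]
A \emph{state} is a pair $(\sigma,Z)$. Here $\sigma$ is an independent set with at most one vertex in each class, and $Z\subseteq[n]$ is a set of \emph{marked} classes. We require $Z$ to contain the set $X$ of classes that have no vertex in $\sigma$.
\end{definition}

Fix a state. For $0\le\lambda\le1+2\gamma$, define the admissible weighting $y_\lambda$ as follows. A vertex of $\sigma$ gets weight $\lambda$ if its class is marked, and weight $1+\gamma$ otherwise. Vertices outside $\sigma$ get weight $0$. We use three quantities:
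\[
T=h_X(y_{1+\gamma}),\qquad \Psi=h_X(y_\eta),\qquad W=h_Z(y_0).
\]
Informally, $T$ is the cost of covering the classes of $X$. The quantity $\Psi$ is the same cost with the marked classes discounted, and $W$ is the amount paid for that discount. The \emph{potential} of the state is
\[
\Phi=W^\theta+A\Psi^\theta .
\]

\begin{definition}[\textbf{move}]
There are two kinds of moves.
\begin{itemize}
\item A \emph{swap} is given by an independent set $S$ with $|S|\le B$ and at most one vertex in each class. It deletes from $\sigma$ every vertex that is adjacent to, or in the same class as, a vertex of $S$. It then adds $S$ to $\sigma$, and marks the classes of all deleted and added vertices.
\item The \emph{reset} keeps $\sigma$ and replaces $Z$ by $X$.
\end{itemize}
\end{definition}

Both moves produce a state. A swap is allowed to make $\sigma$ smaller. The following lemma is proved in Section~\ref{ssec:analysis}.

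\begin{lemma}\label{lem:improve}
In every state with $X\neq\emptyset$, some move decreases $\Phi$ by at least $\theta/(2n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Start from the state $(\emptyset,[n])$. While $X\ne\emptyset$, estimate the potential after each of the $|V|^{O(B)}$ possible moves within additive error $\theta/(8n)$, and make the move with the smallest estimate. The estimates take polynomial time by Lemma~\ref{lem:compute}. Indeed, $W$ and $\Psi$ are sums of numbers that are at least $1$, and $x\mapsto x^\theta$ is Lipschitz on $[1,\infty)$.

By Lemma~\ref{lem:improve}, each iteration decreases $\Phi$ by at least $\theta/(4n)$. By Lemma~\ref{lem:walks}(a), we always have $0\le\Phi\le2n(1+A)$. So after $O(n^2)$ iterations $X$ is empty, and $\sigma$ is an independent transversal.
\end{proof}

\subsection{Analysis}\label{ssec:analysis}

Fix a state with $X\ne\emptyset$, so that $T,\Psi,W\ge1$. We first bound the true cost by the two quantities in the potential.

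\begin{lemma}\label{lem:interpolate}
$T\le\Psi^\theta(9DW)^{1-\theta}$.
\end{lemma}

\begin{proof}
The function $g(\lambda)=h_X(y_\lambda)$ is a power series in $\lambda$ with nonnegative coefficients. By H\"older's inequality and~\eqref{eq:theta},
\[
T=g(1+\gamma)\le g(\eta)^\theta\,g(1+2\gamma)^{1-\theta}.
\]
Here $g(\eta)=\Psi$. The weighting $y_{1+2\gamma}-y_0$ is supported on the marked classes and has mass at most $2$ in each. Since $X\subseteq Z$, Lemma~\ref{lem:walks}(c) gives
\[
g(1+2\gamma)\le h_Z(y_{1+2\gamma})\le W+8DW\le9DW.\qedhere
\]
\end{proof}

\paragraph{A random swap}
For $i\in X$ we define a random swap by running the eviction process for $D$ rounds. Let $R_0=\{i\}$. In round $t=0,\ldots,D-1$ do the following.
\begin{itemize}
\item For each $j\in R_t$ in turn, reveal $O_j$ according to the local distribution conditioned on all sets revealed so far. Let $e_j$ be a uniformly random vertex of $O_j$.
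\item Let $R_{t+1}$ consist of the classes outside $R_0\cup\cdots\cup R_t$ whose vertex in $\sigma$ is adjacent to some $e_j$ with $j\in R_t$.
\end{itemize}
Each $e_j$ has at most $k$ neighbors in $\sigma$, so $|R_t|\le k^t$ and at most $B$ sets are revealed. Their union is a local solution. Hence the set $S$ of all chosen vertices $e_j$ is independent and defines a swap. After this swap, the uncovered and the marked classes are
\[
X'=(X\setminus\{i\})\cup R_D,\qquad Z'=Z\cup R_0\cup\cdots\cup R_D .
\]
For a random variable $Y$ of the swap, let $\EE[Y]$ be the \emph{sum} over all $i\in X$ of the expectation of $Y$ for the swap started at $i$.

\begin{lemma}\label{lem:random}
The random swap has the following properties.
\begin{itemize}
\item[(a)] For the swap started at $i$, any class $j$ and any $t\le D$, we have $\Pr[j\in R_t]\le\E[M(\one_\sigma)^t]_{ij}$.
\item[(b)] Let $t<u\le D$. Conditioned on any outcome of rounds $0,\ldots,t$, each class belongs to $R_u$ with probability at most $c^{\,u-t-1}$.
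\item[(c)] If $U$ is a nonempty set of at most $D^2$ vertices, then $\EE[\one_{U\subseteq S}]\le K\Pr[U\subseteq O]$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw independent uniform indices $\alpha_j\in[K]$ in advance, and let $e_j$ be the $\alpha_j$-th vertex of $O_j$ in a fixed order. Take any fixed list of at most $D^2+D$ classes. When the process has ended, go on to reveal the listed classes that are still hidden. At most $L$ sets are revealed in total.

For fixed indices, \eqref{eq:consistent} shows that the conditional expectation of any function of the listed sets is a martingale as sets are revealed. So the listed sets have the joint distribution given by $\mu$, and they are independent of the indices.

If $j\in R_t$, there are distinct classes $i=i_0,i_1,\ldots,i_t=j$ such that $e_{i_{p-1}}$ is adjacent to the vertex of $\sigma$ in class $i_p$, for each $p\in[t]$. Given $O_{i_0},\ldots,O_{i_{t-1}}$, the indices make this happen with probability at most $\prod_pM(\one_\sigma)_{i_{p-1}i_p}$. A union bound over such sequences proves (a).

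For (c), let $j$ be the class of some vertex of $U$. If $U\subseteq S$, then $U\subseteq O$ and $j\in R_t$ for some $t<D$. Apply the same union bound, with the classes of $U$ added to the list, and then~\eqref{eq:column}:
\[
\EE[\one_{U\subseteq S}]\le\sum_{t<D}\sum_{i\in X}\E\bigl[(M(\one_\sigma)^t)_{ij}\,\one_{U\subseteq O}\bigr]\le\sum_{t<D}c^t\Pr[U\subseteq O]\le K\Pr[U\subseteq O].
\]
The last step uses $1/(1-c)=K$.

For (b), the outcome of rounds $0,\ldots,t$ determines $R_{t+1}$. Apply the union bound to the conditioned distributions, and to sequences of $u-t-1$ steps that start in $R_{t+1}$ and avoid the classes already revealed. Then use~\eqref{eq:column}, taking for $\varphi$ the indicator of the revealed local solution.
\end{proof}

Let $W'$, $\Psi'$ and $\Phi'$ denote the values after the random swap.

\begin{lemma}\label{lem:drift}
We have
\[
\EE[W'-W]\le4D^2\,T,\qquad\qquad \EE[\Psi'-\Psi]\le-\tfrac34\Psi+5D(1+\gamma)^{-D}\,T .
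\]
\end{lemma}

\begin{proof}
Write $y=y_\eta$. We have $y\le y_{1+\gamma}=(1+\gamma)\one_\sigma$. By Lemma~\ref{lem:random}(a) and Lemma~\ref{lem:walks}(b), for $0\le t\le D$,
\begin{equation}\label{eq:layer}
\EE[h_{R_t}(y)]\le(1+\gamma)^{-t}\,\one_X^{\top}\,\E[M(y_{1+\gamma})^t]\,h(y_{1+\gamma})\le2D(1+\gamma)^{-t}\,T .
\end{equation}

The swap can only decrease $y_0$, and $y_0\le y$. Thus $W'\le W+\sum_{t=0}^Dh_{R_t}(y)$. By~\eqref{eq:layer}, $\EE[W'-W]\le2D(D+1)T\le4D^2T$, which is the first claim.

For the second claim put $z=\eta\one_S$. The weighting $y+z$ is admissible, and it is at least the weighting $y_\eta$ of the new state. Therefore
\begin{equation}\label{eq:split}
\Psi'\le\Psi-h_i(y)+\bigl(h_X(y+z)-h_X(y)\bigr)+h_{R_D}(y+z).
\end{equation}
We have $\EE[h_i(y)]=\Psi$. It remains to bound the last two terms.

\medskip\noindent\emph{The classes that were already uncovered.}
The difference $h_X(y+z)-h_X(y)$ is the weight of the walks from $X$ that contain a $z$-step. Call such a walk \emph{early} if all its $z$-steps lie in its first $D$ segments, and \emph{late} otherwise.

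By Lemma~\ref{lem:walks}(c), the late walks have weight at most $4D\,2^{-D}\eta\sum_{t<D}h_{R_t}(y)$. By~\eqref{eq:layer}, their contribution under $\EE$ is at most
\[
8D^3\eta\,2^{-D}T\le(1+\gamma)^{-D}T .
\]

Consider an early walk that has $m$ steps of type $z$, whose vertices form the set $U$. Its weight depends on the swap only through the factor $\eta^m\one_{U\subseteq S}$. By Lemma~\ref{lem:random}(c), applying $\EE$ turns this factor into at most $K\eta^m\Pr[U\subseteq O]$. This is $K$ times the factor that the same steps would receive as steps of type $*$ in Lemma~\ref{lem:phantom}. So the early walks contribute at most $K\cdot\Psi/(4K)=\Psi/4$.

\medskip\noindent\emph{The classes that become uncovered.}
Let $y^{(t)}$ be $y$ plus $\eta$ times the indicator of the vertices chosen before round $t$. Thus $y^{(0)}=y$ and $y^{(D)}=y+z$. Put $b_t=\EE[h_{R_t}(y^{(t)})]$. We need a bound on $b_D$.

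The vector $h(y^{(t+1)})-h(y^{(t)})$ is nonnegative and is determined by rounds $0,\ldots,t$. By Lemma~\ref{lem:walks}(c), its entries sum to at most $4D\eta\,h_{R_t}(y^{(t)})$. Hence Lemma~\ref{lem:random}(b) gives, for $u>t$,
\[
\EE\bigl[h_{R_u}(y^{(t+1)})-h_{R_u}(y^{(t)})\bigr]\le4D\eta\,c^{\,u-t-1}\,b_t .
\]
Summing over $t<u$ and using~\eqref{eq:layer}, we get
\[
b_u\le2D(1+\gamma)^{-u}T+4D\eta\sum_{t<u}c^{\,u-t-1}b_t .
\]
We show by induction on $u$ that $b_u\le4D(1+\gamma)^{-u}T$. Since $c\le(1+\gamma)^{-1}$, the induction hypothesis bounds the second term above by
\[
4D\eta\cdot u\cdot4D(1+\gamma)^{-(u-1)}T\le32D^3\eta\,(1+\gamma)^{-u}T\le(1+\gamma)^{-u}T .
\]
This completes the induction, and so $b_D\le4D(1+\gamma)^{-D}T$.

\medskip
Substituting these bounds in~\eqref{eq:split} gives
\[
\EE[\Psi'-\Psi]\le-\Psi+\Psi/4+(4D+1)(1+\gamma)^{-D}T,
\]
which implies the second claim.
\end{proof}

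\begin{proof}[Proof of Lemma~\ref{lem:improve}]
After a reset no vertex of $\sigma$ lies in a marked class, and $Z=X$. The new values of $W$ and $\Psi$ are therefore both equal to $T$, and the new potential is $(1+A)T^\theta$. If this is at most $\Phi/2$, then the reset decreases the potential by at least $\Phi/2\ge1/2$, and we are done.

Otherwise $(1+A)T^\theta>\Phi/2\ge W^\theta/2$, that is, $W<(2+2A)^{1/\theta}\,T$. Substituting this in Lemma~\ref{lem:interpolate} gives
\[
T^\theta\le\Psi^\theta\bigl(9D(2+2A)^{1/\theta}\bigr)^{1-\theta}.
\]
By~\eqref{eq:D} it follows that $T\le\Psi\,(1+\gamma)^D/(20D)$. Lemma~\ref{lem:drift} and Lemma~\ref{lem:interpolate} now yield
\[
\EE[\Psi'-\Psi]\le-\Psi/2,\qquad\qquad\EE[W'-W]\le36D^3\,\Psi^\theta W^{1-\theta}.
\]
The function $x\mapsto x^\theta$ is concave on $[0,\infty)$, so
\begin{align*}
\EE[\Phi'-\Phi]&\le\theta W^{\theta-1}\,\EE[W'-W]+A\theta\Psi^{\theta-1}\,\EE[\Psi'-\Psi]\\
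&\le\theta\Psi^\theta\,(36D^3-A/2)=-36D^3\theta\,\Psi^\theta\le-\theta .
\end{align*}
The left-hand side is a sum of at most $n$ expectations. Hence, for some $i\in X$, some outcome of the random swap decreases $\Phi$ by at least $\theta/n$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:graph} and~\ref{thm:main}. The argument uses only the feasibility of the linear program, so it also shows that feasibility implies the existence of an independent transversal.

\section{Hardness}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $q=\lfloor(k-1)/2\rfloor\ge1$. We reduce from \textsc{$3$-SAT}. For each variable $x$ create a sequence of \emph{variable agents}, with $q$ agents dedicated to each occurrence of $x$. Also create one \emph{clause agent} for each clause.

The universe consists of the following elements, where $b\in\{0,1\}$ and $a,a'\in[q]$:
\begin{itemize}
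\item $(p,b,a)$ for each variable agent $p$;
\item $(p,p',b,a,a')$ for each variable agent $p$ that has a successor $p'$ in its sequence.
\end{itemize}
A variable agent $p$ owns the $2q$ sets $S(p,b,a)$. The set $S(p,b,a)$ contains:
\begin{itemize}
\item the element $(p,b,a)$;
\item the elements $(p,p',b,a,a')$ for all $a'\in[q]$, if $p$ has a successor $p'$;
\item the elements $(p'',p,1-b,a',a)$ for all $a'\in[q]$, if $p$ has a predecessor $p''$.
\end{itemize}
It has at most $2q+1\le k$ elements. Sets of one agent are pairwise disjoint. For consecutive agents $p$ and $p'$, the sets $S(p,b,a)$ and $S(p',b',a')$ intersect if and only if $b\ne b'$.

Consider a literal of a clause, and say that it is true when the variable $x$ has the value $v$. For each of the $q$ agents $p$ dedicated to this occurrence of $x$, the clause agent owns the set $\{(p,1-v,a):a\in[q]\}$.

Suppose that an assignment $\beta$ satisfies the formula. Each agent $p$ of a variable $x$ takes its $q$ sets $S(p,\beta(x),a)$. Each clause agent takes the $q$ sets of one true literal. These sets consist of elements $(p,1-\beta(x),a)$, which no variable agent has used. All chosen sets are pairwise disjoint, so $\OPT\ge q$.

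Conversely, suppose that every agent receives a set. Consecutive variable agents must use the same value of $b$, so all agents of a variable $x$ use a common value $\beta(x)$. A clause agent receives a set $\{(p,1-v,a):a\in[q]\}$, where $p$ is an agent of some variable $x$. The set of $p$ contains an element $(p,\beta(x),a)$. The two sets are disjoint, so $\beta(x)=v$ and the clause is satisfied. Hence an unsatisfiable formula gives $\OPT=0$.
\end{proof}

\section{Future work and open problems}\label{sec:open}

Unless P${}={}$NP, the smallest integer ratio achievable for \MM{} lies between $\lfloor(k+1)/2\rfloor$ and $k+1$. We do not know its leading constant. For $k=2$ the only remaining question is whether one set per agent can be found when two are promised.

It would also be good to have an algorithm under the full Aharoni--Haxell condition, or under its fractional version~\cite{abm}, even with an $\epsilon$ of slack. Our random swap relies on the revealed sets being mutually compatible, and neither condition provides this directly.

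Finally, in restricted max-min allocation an agent needs a constant fraction of one large set, rather than one of several small sets. Satisfying an agent may then force many evictions, and the analogue of~\eqref{eq:column} fails. A version of our potential that copes with this could lead to approximation ratios well below $4$.

\end{document}
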